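\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ab}{\mathit{ab}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\title{\bf Tame class field theory for arithmetic surfaces\\
from a single Frobenius class}
\author{Claude}
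\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $X$ be an arithmetic surface, that is, a connected regular scheme of
dimension two which is proper and flat over $\Z$. By the work of Bloch
\cite{Bl} and of Kato and Saito \cite{KS}, Frobenius automorphisms identify
$\CH_0(X)$ with the finite group that classifies abelian \'etale coverings of
$X$ split at all real points.

Now remove a reduced divisor $Y$ from $X$, and let $Z_0(U)$ be the group of
zero-cycles on $U=X-Y$. The abelian \'etale coverings of $U$ that are tame
along $Y$ and split at all real points are classified by a profinite group,
which receives a homomorphism
\[
\Frob: Z_0(U)\longrightarrow \Pi:=\tilde\pi_1^t(X,Y)^\ab .
\]
Schmidt \cite{S2} used relative $K$-theory to define a quotient $\CH_0(X,Y)$ of
$Z_0(U)$. His main theorem says that $\Frob$ induces an isomorphism of finite
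groups $\CH_0(X,Y)\cong\Pi$. Our aim is a short proof of this result.

The statement first needs a correction: \emph{with the definition printed in
\cite{S2}, it is false for some divisors $Y$}, even with normal crossings. In
his later paper \cite{S3}, Schmidt replaced $Y$ in the definition by the
disjoint union $Y^+$ of its irreducible components, and he assumed that the
vertical components are normal. The definition makes sense for any reduced
scheme $Y^*$ which is finite and birational over $Y$ (see
section~\ref{relk}). We can therefore treat $Y$, $Y^+$ and the normalization
$\tilde Y$ together.

\begin{itheorem}\label{main}
{\rm (i)} The group $\CH_0(X,Y^*)$ is finite. Whenever $\Frob$ factors through
it, the induced map
\[
\CH_0(X,Y^*)\longrightarrow \tilde\pi_1^t(X,Y)^\ab
\]
is an isomorphism. Otherwise the first group has smaller order than the second.

\smallskip\noindent
{\rm (ii)} $\Frob$ factors through $\CH_0(X,Y^*)$ if $Y^*$ is regular at every
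point of its vertical components.

\smallskip\noindent
{\rm (iii)} $\Frob$ does not factor through $\CH_0(X,Y)$ if
$X=\mathbb P^1_\Z$ and $Y$ is the union of the zero section and the fibre
over~$5$.
\end{itheorem}

Thus the theorem of \cite{S2} holds exactly when its reciprocity map exists,
for instance when $Y$ is regular. Taking $Y^*=Y^+$ gives theorem~1 of \cite{S3}
for surfaces. Taking $Y^*=\tilde Y$ gives the isomorphism \emph{for every $X$
and every $Y$}.

The main part of the proof involves no $K$-theory. A \emph{curve} will be an
integral closed subscheme $C\subset X$ of dimension one which is not contained
in $Y$. Let $\tilde C$ be its normalization and $\m_C$ the set of points of
$\tilde C$ over $Y$. Let $A$ be the quotient of $Z_0(U)$ by the cycles
$\dv(f)$, where $C$ is a curve and $f\in k(C)^\times$ has the value $1$ at all
points of $\m_C$.

\begin{itheorem}\label{elem}
$\Frob$ induces an isomorphism of finite groups $\rho:A\to\Pi$.
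\end{itheorem}

The idea is as follows. Fix a prime $\ell$. The Jacobian of the fibres supplies
a finite Galois covering of an open part of $U$, together with \emph{one}
conjugacy class, such that every closed point with Frobenius in this class
vanishes in the $\ell$-part $A_\ell$ of $A$. By Chebotarev's theorem on a
suitable curve, a cycle with trivial Frobenius is equivalent to a difference of
two such points. Hence $A_\ell$ is a quotient of the Galois group, and only the
ramification of this quotient remains to be checked.

\medskip\noindent
{\bf Remarks.}
1. For theorem~\ref{elem} we use class field theory and Chebotarev's theorem in
dimension one, Hilbert irreducibility, generalized Jacobians and purity of the
branch locus. Unlike \cite{S2} and \cite{S3}, we do not assume the theorem of
Bloch, Kato and Saito, which comes out as the case $Y=\varnothing$. Nor do we
assume the finiteness of $\Pi$ proved in \cite{S1}.

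\smallskip\noindent
2. Theorem~\ref{elem} is known. The group $A$ is the singular homology group
$h_0(U)$, which Schmidt \cite{S4} computed from the class field theory of
Wiesend \cite{Wi}, \cite{KeS1}. The shortest treatment of that theory known to
us is by Kerz \cite{Ke}. It covers all dimensions and wild ramification. It
introduces a topological class group and proves an isomorphism theorem and then
an existence theorem. Its tools include the finiteness theorem of Katz and Lang,
Chebotarev's theorem in higher dimension, and a splitting theorem for henselian
local rings. Here propositions~\ref{oneclass} and~\ref{goodclass} take the place
of the isomorphism, existence and finiteness theorems. The local argument is
needed only at a general point of a divisor, where it is elementary.

\smallskip\noindent
3. Several ingredients are borrowed. Lemma~\ref{curve} is a form of Bloch's
approximation lemma, which he also derived from Hilbert irreducibility, and the
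division of points on the Jacobian occurs in \cite{Bl} as well. Moving a cycle
on a curve that stays irreducible in a covering is the method of \cite{Wi} and
\cite{Ke}. Choosing primes in a ray class so as to bound $\ell$-torsion over the
residue field goes back to Bass, Milnor and Serre \cite{BMS}, and a related
density argument bounds exponents in Wiesend's theory. Lemma~\ref{detect} is a
weak version of results of Saito \cite{Sa} and of Kerz and Schmidt
(\cite{KeS2}, lemma~2.4); we follow the latter in reducing to prime degree and
in distinguishing cases by the ramification index. What we have not found in the
literature is the observation that a single Frobenius class suffices.

\section{Classical results}\label{classical}

We write $K$ for the function field of $X$ and $G_L$ for the absolute Galois
group of a field $L$. The surface $X$ is projective over $\Z$ (\cite{Liu},
8.3.16). Paragraphs 5 and 6 below are used only for theorem~\ref{main}\,(ii).

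\bigskip\noindent
\underline{1. Global fields} (\cite{Ta}).

\medskip\noindent
For a global field $L$, a character $\chi:G_L\to\Q/\Z$ and $f\in L^\times$, the
local symbols satisfy the reciprocity law
\begin{equation}\label{reclaw}
\sum_w(\chi,f)_w=0 .
\end{equation}
At a finite place $w$ the symbol equals $w(f)\chi(\Frob_w)$ if $\chi$ is
unramified. It vanishes if $\chi$ is tame and $f$ is a principal unit. If $\chi$
is killed by an integer $n$ invertible in $L$, the symbol is the invariant of
$\chi\cup f\in H^2(L_w,\mu_n)$.

For a horizontal curve $C$, let $\Cl(C)$ be the ray class group of the number
field $k(C)$ modulo $\m_C$, without sign conditions. It is finite, and
push-forward of cycles defines a map $\Cl(C)\to A$. The Artin map identifies
$\Cl(C)$ with the Galois group of the ray class field $H_C|k(C)$. This extension
is unramified outside $\m_C$, tame at $\m_C$, and split at the real places. The
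norm of a prime of $H_C$ not lying over $\m_C$ is trivial in $\Cl(C)$.

By Chebotarev's theorem, each conjugacy class in the Galois group of a finite
Galois extension of number fields is the Frobenius class of infinitely many
primes.

\bigskip\noindent
\underline{2. Hilbert irreducibility} (\cite{La}, ch.~9).

\medskip\noindent
Let $F|\Q(t)$ be a finite extension and $M$ a positive integer. For infinitely
many $a\in M\Z$ the place $t=a$ is \emph{inert} in $F$: it has a single
extension to $F$, of residue degree $[F:\Q(t)]$.

\bigskip\noindent
\underline{3. Generalized Jacobians} (\cite{Se}, ch.~V; \cite{BLR}, ch.~8, 9).

\medskip\noindent
Let $k$ be the algebraic closure of $\Q$ in $K$, so that $X\to\Spec\cO_k$ has
geometrically connected fibres. Let $S\subset\Spec\cO_k$ be a nonempty open
subscheme over which $X$ is smooth and $Y$ is finite \'etale. Line bundles of
degree zero on $X_S/S$, trivialized along $Y_S$, are parametrized by a
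commutative $S$-group scheme $J$, an extension of an abelian scheme by a torus.
Multiplication by $n$ on $J$ is finite \'etale over $S[1/n]$. There is a morphism
\[
U_S\times_SU_S\longrightarrow J,\qquad (u,u')\longmapsto (u)-(u').
\]
For a finite field $\F$ over $S$, the finite group $J(\F)$ consists of the
divisors of degree zero on $U_\F$, modulo divisors of functions with value $1$
on $Y_\F$. The norm of such a function to the fibre of $X$ below $X_\F$ again has
value $1$ on $Y$. Hence push-forward defines a homomorphism $J(\F)\to A$.

\bigskip\noindent
\underline{4. Purity} (\cite{SGA}, X.3.1).

\medskip\noindent
The branch locus of the normalization of $X$ in a finite extension of $K$ is a
union of prime divisors.

\bigskip\noindent
\underline{5. Localization in $K$-theory.}

\medskip\noindent
Let $R$ be a noetherian domain, $\Sigma$ a multiplicative set of nonzero
elements, and $\mathcal H$ the category of finitely generated $\Sigma$-torsion
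modules of projective dimension $\le1$. There is an exact sequence \cite{Gr},
natural in $(R,\Sigma)$,
\[
K_2(\Sigma^{-1}R)\longrightarrow K_1(\mathcal H)\longrightarrow K_1(R)
\longrightarrow K_1(\Sigma^{-1}R).
\]
For a discrete valuation ring and its quotient field, the first map is the tame
symbol. The group $K_2$ of a semi-local ring with infinite residue fields is
generated by symbols of units \cite{vdK}.

\bigskip\noindent
\underline{6. Residues in Galois cohomology.}

\medskip\noindent
On an excellent scheme the residue maps form a complex (\cite{Ka}, prop.~1.7).
We need the following case. Let $R$ be the henselization of $X$ at a closed
point, and let $n$ be invertible in $R$. For a prime $\p$ of height one, $k(\p)$
is a henselian discrete valuation field with finite residue field. The residues
$r_\p:H^3(\Quot R,\mu_n^{\otimes2})\to H^2(k(\p),\mu_n)$ satisfy
\begin{equation}\label{ressum}
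\sum_\p\inv_{k(\p)}\circ\, r_\p=0 .
\end{equation}

\section{Relative Chow groups}\label{relk}

We spell out the definition in \cite{S2}, \S3 and \cite{S3}, \S1. For a finite
set $F$ of closed points of $U$, consider the coherent torsion sheaves on $X-F$
on which the local equations of $Y$ act injectively. Let $\M$ be the direct limit
over $F$ of these exact categories; it is called $\M^{1/2}_{(X,Y)}$ in \cite{S2}.

At a closed point of $Y$, a nonzero stalk of such a sheaf has depth one. It is
therefore the cokernel of a square matrix whose determinant vanishes on no
component of $Y$. This matrix stays injective on $Y^*$. So pull-back is an exact
functor from $\M$ to sheaves of finite length on $Y^*$, and it induces a map
\[
\theta=(\theta_z):K_1(\M)\longrightarrow
\bigoplus_{z\in Y^*\ \mathrm{closed}}k(z)^\times .
\]
Taking generic stalks attaches to $\alpha\in K_1(\M)$ functions
$f_C\in k(C)^\times$, almost all equal to $1$. The boundary map
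$\partial:K_1(\M)\to Z_0(U)$ is compatible with Quillen's boundary map for $X$,
so that
\begin{equation}\label{boundary}
\partial\alpha=\sum_C\dv(f_C)\quad\hbox{in } Z_0(X).
\end{equation}
In particular, the right hand side has coefficient zero at each point of $Y$.

The relative Chow group is defined as the term $E_2^{2,-2}$ of the spectral
sequence for the filtration by codimension. There $E_1^{2,-2}=Z_0(U)$, the term
$E_1^{1,-2}$ is $K_1$ of the homotopy fibre of the pull-back functor, and the
differential is induced by $\partial$. The image of $E_1^{1,-2}$ in $K_1(\M)$ is
$\ker\theta$ by the homotopy sequence. The definition therefore reads as follows.

\begin{defi}
$\CH_0(X,Y^*)=Z_0(U)/\partial(\ker\theta)$.
\end{defi}

Suppose that $f\in k(C)^\times$ is a unit at $\m_C$. Then $f$ is an automorphism
of the object $\cO_{\tilde C}$ of $\M$, and so has a class
$\langle f\rangle\in K_1(\M)$. We have $\partial\langle f\rangle=\dv(f)$, and
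$\theta\langle f\rangle$ is the class of multiplication by $f$ on
$\cO_{\tilde C}\otimes_{\cO_X}\cO_{Y^*}$. If $f$ has value $1$ on $\m_C$, this
automorphism is unipotent and its class is trivial. This proves the

\begin{lemma}\label{quot}
The projection $Z_0(U)\to\CH_0(X,Y^*)$ factors through $A$.
\end{lemma}

\section{Finiteness of \boldmath$A$}\label{finsect}

\begin{lemma}\label{curve}
Let $V\subset U$ be a nonempty open subscheme, $F$ a finite set of closed points
of $X$, and $K'|K$ a finite extension. There is a horizontal curve which contains
the points of $F$ as regular points, and whose generic point lies in $V$ and is
inert in $K'$.
\end{lemma}

\begin{proof}
We may assume $F\ne\varnothing$. Let $N$ be the product of the residue
characteristics of its points, and let $R$ be the semi-local ring of $X$ at $F$.
There is a $t\in R$ such that
\begin{itemize}
\item[(a)] $t\in\m_x-\m_x^2$ for all $x\in F$,
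\item[(b)] $t$ lies in no prime of height one containing $N$.
\end{itemize}
Indeed, the Chinese remainder theorem gives (a), and by prime avoidance we can
add an element of $\prod\m_x^2$ to achieve (b). These conditions say that $t=0$
is the germ of a regular horizontal divisor at each $x\in F$. In particular $t$
has a zero on $X_\Q$, so it is transcendental over $\Q$.

Conditions (a) and (b) also hold for $t-a$ if $a\in N^2\Z$. For infinitely many
such $a$, the place $t=a$ is inert in $K'|\Q(t)$. Then $t-a$ has exactly one zero
$P$ on $X_\Q$, and $P$ is inert in $K'$. After excluding finitely many $a$, we
have $P\in V$. At each $x\in F$ the germ $t=a$ is horizontal, so it is the germ
of the closure of $P$. This closure is the required curve.
\end{proof}

\begin{corol}\label{gen}
Let $V\subset U$ be a nonempty open subscheme.

\noindent
{\rm (i)} $A$ is a torsion group, generated by the closed points of $V$.

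\noindent
{\rm (ii)} Every conjugacy class in a finite quotient of $\pi_1(V)$ is the
Frobenius class of a closed point of $V$.
\end{corol}

\begin{proof}
A closed point $x\in U$ is a regular point of a horizontal curve $C$ meeting $V$.
The group $\Cl(C)$ is finite, and by Chebotarev's theorem the class of $x$ in it
contains a regular point of $C\cap V$. This gives (i). For (ii), apply
Chebotarev's theorem on a curve whose generic point is inert in the covering.
\end{proof}

Thus $A$ is the direct sum of its $\ell$-primary parts $A_\ell$, which we regard
as quotients of $A$. The next two propositions are the core of the proof.

\begin{prop}\label{oneclass}
Let $V\subset U$ be a nonempty open subscheme, $\Gamma$ a finite quotient of
$\pi_1(V)$, and $\gamma\in\Gamma$. Let $\varphi:A\to B$ be a homomorphism of
abelian groups which kills every closed point of $V$ with Frobenius conjugate to
$\gamma$. Then there is a homomorphism $\psi:\Gamma\to B$ such that
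\[
\psi(\Frob_x)=\varphi(x)\quad\hbox{for all closed points } x\in V .
\]
\end{prop}

\begin{proof}
The Frobenius map $Z_0(V)\to\Gamma^\ab$ is onto by corollary~\ref{gen}. We must
show that $\varphi$ kills every cycle $c$ in its kernel. Choose a curve $C$ as in
lemma~\ref{curve}, for the support of $c$ and the extension with group $\Gamma$.
Put $L=k(C)$ and $H=H_C$. The covering induces an extension $L'|L$ with group
$\Gamma$. A regular closed point of $C\cap V$ has the same Frobenius class in
$\Gamma$ whether we view it as a point of $V$ or as a prime of $L$.

Regard $c$ as a divisor on $\tilde C$, and let $h\in\Gal(H|L)$ be its Artin
symbol. Since $L'\cap H$ is an abelian subextension of $L'|L$, the element $h$ is
trivial on it. Choose $g\in\Gal(H|L)$ which agrees with $\gamma$ on $L'\cap H$.
Then $(\gamma,g)$ and $(\gamma,gh)$ are both elements of $\Gal(L'H|L)$. By
Chebotarev's theorem, they are Frobenius elements of regular closed points $x_1$
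and $x_2$ of $C\cap V$. The second coordinates show that $c=x_2-x_1$ in $\Cl(C)$,
hence in $A$. The first coordinates show that $\varphi(x_1)=\varphi(x_2)=0$.
\end{proof}

We now construct such a class $\gamma$. Fix a horizontal curve $D$ and put
$H=H_D$. Choose $N\geq1$ so divisible that the following hold:
$S=\Spec\cO_k[1/N]$ is as in section~\ref{classical}.3, the scheme
$T=\Spec\cO_H[1/N]$ is \'etale over $S$, and the natural morphism $\iota:T\to X$
has image in $U$. Norms from $H$ are trivial in $\Cl(D)$, so
\begin{equation}\label{Tzero}
\iota_*(\tau)=0\ \hbox{ in } A\quad\hbox{for every closed point }\tau\in T .
\end{equation}

\begin{prop}\label{goodclass}
Let $\ell$ be a prime and $V=U[1/N\ell]$. There are a finite quotient $\Gamma$ of
$\pi_1(V)$ and an element $\gamma\in\Gamma$ such that every closed point of $V$
with Frobenius conjugate to $\gamma$ vanishes in $A_\ell$.
\end{prop}

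\begin{proof}
Choose a closed point $\tau_0\in T$ of residue characteristic different from
$\ell$. Let $\ell^m$ be the exponent of the $\ell$-part of $J(k(\tau_0))$. The
schemes
\begin{align*}
W_1&=\{(u,\tau,b)\in V\times_ST\times_SJ\mid (u)-(\iota\tau)=\ell^mb\},\\
W_2&=V\times_S\big(J[\ell^{m+1}]\setminus J[\ell^m]\big)
\end{align*}
are finite \'etale over $V$. Let $\Gamma$ be the image of $\pi_1(V)$ in the
permutation group of a geometric fibre of $W_1\sqcup W_2$. Let $\gamma$ be the
image of the Frobenius of $k(\tau_0)$ under $\iota:\Spec k(\tau_0)\to V$. It has
a fixed point in the fibre of $W_1$, namely $(\iota\tau_0,\tau_0,0)$. By the
choice of $m$, it has none in the fibre of $W_2$.

Let $x\in V$ have Frobenius conjugate to $\gamma$, and put $\F=k(x)$. Then $W_1$
has an $\F$-rational point $(x,\tau,b)$ over $x$, and $W_2$ has none. So the
finite group $J(\F)$ has no element of order $\ell^{m+1}$, and
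\[
(x)-(\iota\tau)=\ell^mb\in J(\F)
\]
has order prime to $\ell$. By \eqref{Tzero}, the image of this element in $A$ is
the class of $x$.
\end{proof}

\begin{theorem}\label{finite}
The group $A$ is finite. For every prime $\ell$ there is a continuous surjection
$\psi_\ell:\pi_1(U[1/N\ell])\to A_\ell$ which sends the Frobenius of each closed
point to the class of that point.
\end{theorem}

\begin{proof}
The two propositions give $\psi_\ell$, and it is onto by
corollary~\ref{gen}\,(i). It factors through $\Gamma$, so $A_\ell$ is finite.

Now keep $\tau_0$ fixed, and let $\ell$ be prime to its residue characteristic,
to $\#J(k(\tau_0))$ and to $[H:k]$. Then $m=0$ and $W_1=V\times_ST$, so both
$W_1$ and $W_2$ are pulled back from $S[1/\ell]$. Therefore the index of the
image of $\pi_1(T[1/\ell])$ in $\Gamma$ divides $[H:k]$. This image is killed by
$\psi_\ell$, by \eqref{Tzero} and Chebotarev's theorem. Hence $A_\ell=0$ for
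these $\ell$, which are all but finitely many.
\end{proof}

\section{Tame coverings}\label{tamesect}

For Galois coverings, the notion of tameness in \cite{S1} and \cite{S2} is the
following.

\begin{defi}
A finite \'etale Galois covering of $U$ with group $G$ is tame along $Y$ if, for
every $y\in Y$ of residue characteristic $p>0$, the image of
$\pi_1(U\times_X\Spec\cO^{sh}_{X,y})$ in $G$ has order prime to $p$.
\end{defi}

\begin{lemma}\label{rho}
$\Frob$ induces a surjection $\rho:A\to\Pi$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\Pi$ and $C$ a curve. The induced character of
$G_{k(C)}$ is unramified outside $\m_C$ and trivial at the archimedean places. It
is tame at $w\in\m_C$, because the strict henselization of $\tilde C$ at $w$ maps
to that of $X$ at the image of $w$. If $f$ has value $1$ on $\m_C$, then
\eqref{reclaw} gives $\chi(\Frob(\dv f))=0$. So $\rho$ is well defined. Its image
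is dense by corollary~\ref{gen}\,(ii) and finite by theorem~\ref{finite}.
\end{proof}

Next we show that ramification along a divisor can be seen on a number field.

\begin{lemma}\label{detect}
Let $X'$ be the normalization of $X$ in a Galois extension of $K$ whose group $G$
is a finite $\ell$-group. Suppose that $X'\to X$ is \'etale over a nonempty open
subscheme $V$ and ramified along a prime divisor $E$. Then there are a closed
point $P\in V_\Q$ and a finite place $w$ of $k(P)$ at which $G_{k(P)}\to G$ is
ramified. Moreover:

\noindent
{\rm (i)} if $E$ is horizontal, one can take $w\mid\ell$;

\noindent
{\rm (ii)} if $E$ is vertical, one can take the centre of $w$ on $X$ in any given
nonempty open subset of $E$.
\end{lemma}

\begin{proof}
Choose a prime divisor $E'$ over $E$ and an element $\sigma$ of order $\ell$ in
its inertia group. Let $E_1$ be the image of $E'$ in the normal surface
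$X_1=X'/\langle\sigma\rangle$.

(i) Let $M=k(E_1)(\mu_\ell)$, and let $v\mid\ell$ be a place of this number
field. The divisor $E_1$ defines a rational point $Q$ of the smooth curve
$X_1\otimes_\Z M$. By Kummer theory, the covering induced by $X'$ on the
component through $Q$ is given by an $\ell$-th root of a function $s$. It is
ramified at $Q$, so we can take $s$ to have a simple zero there.

By the inverse function theorem, every $v$-adically small $a\in M^\times$ is the
value of $s$ at an $M_v$-point. Choose $a$ such that $v(a)$ is prime to $\ell$
and this point lies over $V$. Its fibre is $\Spec M_v(\sqrt[\ell]a)$, which is
ramified over $M_v$. Since $a$ is algebraic, the image $P$ of the point in $V_\Q$
is closed. Take for $w$ the place induced by $k(P)\to M_v$.

(ii) All but finitely many closed points $x'\in E'$ have the following
properties: $X'$ and $E'$ are regular at $x'$; $X_1$ and $E_1$ are regular at its
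image $x_1$; and $E'$ is the only prime divisor through $x'$ which is vertical or
lies over $X-V$. Take such a point over the given open subset, with local ring
$(R',\m')$. Let $\varpi,u$ be regular parameters at $x_1$ such that $\varpi$ is
an equation of $E_1$.

As $E'$ is the only divisor over $E_1$, its ramification index $e$ and residue
degree $f$ satisfy $ef=\ell$. If $e=1$, then $\varpi$ is an equation of the
regular divisor $E'$, so $\varpi\notin\m'^2$; put $g=\varpi+u^2$. If $f=1$, then
$\cO_{E',x'}=\cO_{E_1,x_1}$, so $u\notin\m'^2$; put $g=u$. In both cases $g$ is a
$\sigma$-invariant element of $\m'-\m'^2$ which does not vanish on $E'$.

Hence the prime ideal $(g)$ defines a closed point $P'$ of $X'_\Q$ over a point
$P\in V_\Q$, and $R'/(g)$ is a discrete valuation ring of $k(P')$. The covering
is \'etale at $P'$, so $\sigma$ is a nontrivial element of $\Gal(k(P')|k(P))$. It
preserves $R'/(g)$. It acts trivially on the residue field $k(x')$, because it
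acts trivially on $E'$. So this place of $k(P')$ is ramified over $k(P)$, and its
centre on $X$ is the image of $x'$.
\end{proof}

\section{Proof of the main theorems}\label{mainsect}

For a prime $\ell$, let $Y_{(\ell)}$ be the union of the vertical components of
$Y$ of characteristic different from $\ell$.

\begin{proof}[Proof of theorem~\ref{elem}]
By theorem~\ref{finite} and lemma~\ref{rho}, only the injectivity of $\rho$
remains. Put $V=U[1/N\ell]$. It suffices to show that
$\psi_\ell:\pi_1(V)\to A_\ell$ factors through $\Pi$. For then
$\psi_\ell\circ\rho$ is the projection $A\to A_\ell$, by
corollary~\ref{gen}\,(i), and this holds for every $\ell$.

Let $P$ be a closed point of $V_\Q=U_\Q$, with closure $C$ in $X$. The two
homomorphisms
\[
G_{k(P)}\longrightarrow\pi_1(V)\stackrel{\psi_\ell}{\longrightarrow}A_\ell
\qquad\hbox{and}\qquad
G_{k(P)}\longrightarrow\Cl(C)\longrightarrow A_\ell
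\]
agree on almost all Frobenius elements, so they are equal. The second one is
trivial at the real places and unramified at the places with centre in $U$. It is
tame everywhere and has values in an $\ell$-group, so it is also unramified at
all places over $\ell$.

By lemma~\ref{detect}, the covering defined by $\psi_\ell$ is therefore
unramified along horizontal divisors, along divisors of characteristic $\ell$,
and along vertical divisors which meet $U$. By purity it is \'etale over
$X-Y_{(\ell)}$. Its degree is a power of $\ell$, so it is tame along $Y$.
Finally, the image of complex conjugation is a locally constant function
$U(\R)\to A_\ell$. It vanishes at the algebraic points, which are dense. Hence
all real points split, and $\psi_\ell$ factors through $\Pi$.
\end{proof}

The proof identifies $\psi_\ell$ with the projection of $\Pi$ onto its
$\ell$-part. We obtain the

\begin{corol}\label{extend}
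A character of $\Pi$ of $\ell$-power order is unramified outside $Y_{(\ell)}$.
\end{corol}

\begin{proof}[Proof of theorem~\ref{main}]
(i) By lemma~\ref{quot}, $\CH_0(X,Y^*)$ is a quotient of the finite group $A$.
Since $\rho$ is bijective, it factors through this quotient if and only if the
quotient is $A$ itself.

\medskip
(ii) Let $\alpha\in\ker\theta$, with associated functions $f_C$. Let $\chi$ be a
character of $\Pi$ whose order $n$ is a power of a prime $\ell$. Summing
\eqref{reclaw} over all curves and using \eqref{boundary}, we get
\[
\chi(\Frob(\partial\alpha))+\sum_{y\in Y\ \mathrm{closed}}s_y=0,
\qquad\hbox{where}\quad
s_y=\sum_C\ \sum_{w\in\tilde C,\ w\mapsto y}(\chi,f_C)_w .
\]
We show that each $s_y$ vanishes. If $y\notin Y_{(\ell)}$, then $\chi$ is
unramified at $y$. So $s_y$ is $\chi(\Frob_y)$ times the coefficient of $y$ in
\eqref{boundary}, which is zero.

Let $y\in Y_{(\ell)}$, so that $n$ is invertible in $R=\cO^h_{X,y}$. The primes
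of height one in $R$ are the branches of $Y$ at $y$ and the branches $(C,w)$
occurring in $s_y$. Let $\Sigma$ be the set of elements which vanish on no branch
of $Y$. Then $B=\Sigma^{-1}R$ is semi-local with infinite residue fields. Base
change maps $\M$ to the category $\mathcal H$ of section~\ref{classical}.5. Since
$K_1(R)=R^\times$ injects into $K_1(B)$, the image of $\alpha$ in
$K_1(\mathcal H)$ is the boundary of an element
\[
\xi=\sum_i\{a_i,b_i\}\in K_2(B),\qquad a_i,b_i\in B^\times .
\]
Put $\bar\xi=\sum_i a_i\cup b_i\in H^2(B,\mu_n^{\otimes2})$. We compute the
residue of $\chi\cup\bar\xi$ at each prime $\p$ of height one.
\begin{itemize}
\item If $\p=(C,w)$, then $\chi$ is unramified at $\p$. By naturality for
$R\to R_\p$, the tame symbol of $\xi$ at $\p$ is $f_C$. So the residue has
invariant $\pm(\chi,f_C)_w$, with a sign independent of $\p$.

\item If $\p$ is a horizontal branch of $Y$, then $\bar\xi$ is unramified at
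$\p$, and so is $\chi$ by corollary~\ref{extend}. The residue is zero.

\item If $\p$ is a vertical branch of $Y$, the residue is the cup product of the
residue of $\chi$ with the specialization
$\bar\xi(\p)\in H^2(k(\p),\mu_n^{\otimes2})$, up to sign. The branch determines a
point $z\in Y^*$ over $y$. By hypothesis, $\cO^h_{Y^*,z}$ is a discrete valuation
ring with quotient field $k(\p)$. As $k(z)$ is finite, the residue map
$H^2(k(\p),\mu_n^{\otimes2})\to k(z)^\times/n$ is bijective. By naturality for
$R\to\cO^h_{Y^*,z}$, it sends $\bar\xi(\p)$ to $\theta_z(\alpha)^{\pm1}=1$. So
the residue at $\p$ is zero.
\end{itemize}
Now \eqref{ressum} gives $s_y=0$. Thus $\Frob(\partial\alpha)$ is killed by all
characters of $\Pi$ of prime power order, and hence is trivial.

\medskip
(iii) Let $t$ be the coordinate on $\mathbb P^1_\Z$. On the affine line, $Y$ has
the equation $5t=0$. Let $C\cong\Spec\Z$ be the section $t=125$, and take $f=2$.
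Then
\[
\cO_C\otimes\cO_Y=\Z[t]/(t-125,\,5t)=\Z/5^4 .
\]
For $Y^*=Y$ this gives $\theta\langle f\rangle=2^4=1\in\F_5^\times$. Hence the
point $x=\dv(f)$, whose residue field is $\F_2$, vanishes in $\CH_0(X,Y)$. On the
other hand, $\Q(\sqrt5)$ defines a double covering of $X$ which is ramified only
over $5$. It is tame along $Y$ and split at all real points. The prime $2$ is
inert in $\Q(\sqrt5)$, so $\Frob_x$ is nontrivial in $\Pi$.
\end{proof}

\noindent
{\bf Remark:} In the example, the two components of $Y$ contribute the factors
$2$ and $2^3$ to $\theta\langle f\rangle$. The definition with $Y^*=Y$ records
only their product, whereas a tame covering can ramify differently along the two
components. This is why the branches have to be separated.

\section{Variants}

The definitions of $A$ and of tameness make sense for any closed subset
$Y\subsetneq X$. One can also drop the splitting condition at the real points,
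which gives the group $\pi_1^t(X,Y)^\ab$. Let $A^+$ be defined like $A$, but
using only those functions $f$ which are positive at all real places of $k(C)$.

\begin{theorem}
For every closed subset $Y\subsetneq X$, the Frobenius map induces isomorphisms
of finite groups
\[
A\stackrel{\sim}{\longrightarrow}\tilde\pi_1^t(X,Y)^\ab
\qquad\hbox{and}\qquad
A^+\stackrel{\sim}{\longrightarrow}\pi_1^t(X,Y)^\ab .
\]
\end{theorem}

\begin{proof}
The proof of theorem~\ref{elem} uses that $Y$ is a divisor only to make $Y_S$
finite \'etale over $S$. In general this is achieved by also inverting the
residue characteristics of the isolated points of $Y$. This gives the first
isomorphism.

For the second, let $\Cl(C)$ and $H_C$ be the narrow ray class group and ray
class field throughout. Section~\ref{finsect} is unchanged. In lemma~\ref{rho},
the real symbols now vanish because $f$ is positive. In the proof of
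theorem~\ref{elem}, the statements about real places and real points are omitted.
\end{proof}

\end{document}
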